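\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\Div}{\operatorname{\mathbf{div}}}
\newcommand{\dv}{\operatorname{div}}

\title[A short proof of a pointwise differential inequality]
{A short proof of the sharp pointwise differential inequality
for nonlinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the sharp pointwise inequality of Balci, Cianchi,
Diening and Maz'ya for vectorial operators with Uhlenbeck structure. The
quadratic form in the Hessian that governs the inequality is diagonalized
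explicitly. The inequality and the optimality of its constant then follow
together, for equations and systems alike, by minimizing a parabola.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $\bu\in C^3(\Omega,\R^N)$, with
$n\ge2$ and $N\ge1$. Regard $\nabla\bu$ as an $N\times n$ matrix, and
consider the vector field
\begin{equation}\label{F}
F=(\nabla\bu)^T\Delta\bu-\tfrac12\nabla|\nabla\bu|^2 .
\end{equation}
The third derivatives of $\bu$ cancel in its divergence, and one is left with
the classical identity
\begin{equation}\label{linear}
|\Delta\bu|^2=\dv F+|\nabla^2\bu|^2 .
\end{equation}
Integrating it leads to $L^2$ bounds for the Hessian of solutions to the
Poisson equation, see \cite{Gr}.

For nonlinear operators of the form $\Div(a(|\nabla\bu|)\nabla\bu)$, Cianchi
and Maz'ya found that an inequality can be used in place of \eqref{linear}. In
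the model case $a(t)=t^{p-2}$, they deduced that $|\nabla\bu|^{p-2}\nabla\bu$
is locally in $W^{1,2}$ when the $p$-Laplacian of $\bu$ is in $L^2$, provided
that $p>1$ if $N=1$ \cite{CM1}, and $p>\frac32$ if $N\ge2$ \cite{CM2}. Balci,
Cianchi, Diening and Maz'ya \cite[Theorem 2.1]{BCDM} then determined the best
constant in the pointwise inequality. For systems it is positive exactly when
$p>2(2-\sqrt2)$, and the local and global regularity theorems of \cite{BCDM}
are derived from this fact.

The difficulty lies in bounding from below a quadratic form in $\nabla^2\bu$,
whose coefficients depend on $\nabla\bu$. This is the subject of
\cite[Lemmas 3.3--3.6]{BCDM}. There, the contribution of each component of
$\bu$ is enclosed in an ellipsoid, and the resulting function of $3N$
variables is maximized under constraints, with the help of Lagrange
multipliers. The case $N=1$ is treated apart, and sharpness is verified on
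separate examples for the various ranges of $p$. The central lemma of that
argument is also quoted as a tool in the later work \cite{SSV}.

The purpose of this note is to replace all of these steps by one orthogonal
decomposition. The form in question differs from $|\nabla^2\bu|^2$ only
through $n$ linear functionals of the Hessian, the components of
$\nabla|\nabla\bu|$. If the components are taken along eigenvectors of
$(\nabla\bu)^T\nabla\bu$, these functionals are \emph{mutually orthogonal},
and Pythagoras' theorem gives every eigenvalue of the form. For the
$p$-Laplacian the eigenvalues are
\[
1\qquad\text{and}\qquad 1+\tfrac12(p-2)(1+r)\big(2+(p-2)r\big),
\]
where $r$ runs through the eigenvalues of
$(\nabla\bu)^T\nabla\bu/|\nabla\bu|^2$. Equations differ from systems only in
that $r$ is either $0$ or $1$ for the former, and can be any number in $[0,1]$
for the latter. Since nothing is estimated along the way, sharpness comes with
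the computation.

Several ingredients have appeared before. Lemma \ref{identity} below is the
identity of \cite[Lemma 3.1]{BCDM}, which builds on \cite{CM1,CM2}; we include
its derivation. The parabola above turns up, in a different normalization, at
the end of the proof of \cite[Lemma 3.5]{BCDM}, and the extremal Hessian given
in that paper for $p<\frac43$ is a multiple of one of our eigenvectors. The
closest method is that of Gastel, Mazowiecka and Mi\'skiewicz \cite{GMM}, who
prove a different result, the sharp Kato inequality for $p$-harmonic maps.
They also pass to eigenvectors of $(\nabla\bu)^T\nabla\bu$, treat one
direction at a time, and end with a minimization over one parameter in $[0,1]$.
What is added here is the exact diagonalization in Lemma \ref{diagonal}. No
result from these papers is used in the proof.

\section{Main result}

Throughout, norms and scalar products of vectors, matrices and tuples of
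matrices are the Euclidean ones, and $\Div$ acts on the rows of a matrix field.
For a positive function $a\in C^1((0,\infty))$, put
\[
Q_a(t)=\frac{ta'(t)}{a(t)}\quad\text{for $t>0$,}
\qquad\qquad i_a=\inf_{t>0}Q_a(t).
\]
For $p\ge1$, put
\begin{equation}\label{kappa}
\kappa_N(p)=
\begin{cases}
1-\frac18(4-p)^2 &\text{if $N\ge2$ and $1\le p<\frac43$,}\\[2pt]
(p-1)^2 &\text{if $N\ge2$ and $\frac43\le p<2$, or $N=1$ and $1\le p<2$,}\\[2pt]
1 &\text{if $p\ge2$.}
\end{cases}
\end{equation}
The branches are non-decreasing, and they match at $p=\frac43$ and at $p=2$.
Thus $\kappa_N$ is continuous and non-decreasing, and $\kappa_N\le1$.

The result to be proved is \cite[Theorem 2.1]{BCDM}.

\begin{theorem}\label{main}{\rm\bf[Sharp pointwise inequality]}
Let $n\ge2$ and $N\ge1$, and let $\Omega\subset\R^n$ be open and non-empty.
Let $a\in C^1((0,\infty))$ be a positive function with $i_a\ge-1$.
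\begin{itemize}
\item[(i)] If $\bu\in C^3(\Omega,\R^N)$ and $F$ is given by \eqref{F}, then
\begin{equation}\label{ineq}
\big|\Div\big(a(|\nabla\bu|)\nabla\bu\big)\big|^2\ge
\dv\big(a(|\nabla\bu|)^2F\big)
+\kappa_N(i_a+2)\,a(|\nabla\bu|)^2|\nabla^2\bu|^2
\end{equation}
in $\{\nabla\bu\ne0\}$.
\item[(ii)] If, in addition, $a\in C^0([0,\infty))$ and the function
$b(t)=ta(t)$ belongs to $C^1([0,\infty))$, then \eqref{ineq} holds in the
whole of $\Omega$.
\item[(iii)] For each $n$, $N$, $\Omega$ and $a$, the constant
$\kappa_N(i_a+2)$ cannot be replaced by a larger one, either in {\rm(i)} or in
{\rm(ii)}.
\end{itemize}
\end{theorem}

The power $a(t)=t^{p-2}$ has $i_a=p-2$, whence the following special case.

\begin{corollary}{\rm\bf[The $p$-Laplacian]}
If $p\ge1$ and $\bu\in C^3(\Omega,\R^N)$, then
\[
\big|\Div(|\nabla\bu|^{p-2}\nabla\bu)\big|^2\ge
\dv\big(|\nabla\bu|^{2(p-2)}F\big)
+\kappa_N(p)\,|\nabla\bu|^{2(p-2)}|\nabla^2\bu|^2
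\]
in $\{\nabla\bu\ne0\}$, and $\kappa_N(p)$ is the best constant. It is positive
if and only if either $N=1$ and $p>1$, or $N\ge2$ and $p>2(2-\sqrt2)$.
\end{corollary}

\begin{remark}
The applications to regularity in \cite[Sections 5 and 6]{BCDM} use Theorem
\ref{main} only through its statement. Their approximation arguments are
unaffected by the present proof, and are not repeated here.
\end{remark}

\section{The pointwise inequality}

Let $\mathbb S$ be the Euclidean space of $N$-tuples $H=(H^1,\dots,H^N)$ of
symmetric $n\times n$ matrices. Given $q\in\R$ and a matrix
$\omega\in\R^{N\times n}$ with $|\omega|=1$, whose rows are the vectors
$\omega^1,\dots,\omega^N\in\R^n$, define a quadratic form on $\mathbb S$ by
\begin{equation}\label{form}
R_{q,\omega}(H)=|H|^2+2q|\zeta|^2+q^2|\omega\zeta|^2,
\qquad\text{where}\quad \zeta=\sum_{\alpha=1}^N H^\alpha\omega^\alpha\in\R^n .
\end{equation}
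This form is what takes the place of $|\nabla^2\bu|^2$ in the nonlinear
version of \eqref{linear}.

\begin{lemma}\label{identity}
Let $a\in C^1((0,\infty))$ be positive and let $\bu\in C^3(\Omega,\R^N)$. At a
point where $t=|\nabla\bu|>0$, set $q=Q_a(t)$, $\omega=\nabla\bu/t$ and
$H=\nabla^2\bu$. Then, at that point,
\begin{equation}\label{id}
\big|\Div\big(a(|\nabla\bu|)\nabla\bu\big)\big|^2
-\dv\big(a(|\nabla\bu|)^2F\big)=a(t)^2R_{q,\omega}(H).
\end{equation}
\end{lemma}

\begin{proof}
Write $a$ for $a(|\nabla\bu|)$. With $\zeta$ as in \eqref{form}, we have
$\nabla|\nabla\bu|=\zeta$. Hence $\nabla a=qa\zeta/t$ and
$F=t(\omega^T\Delta\bu-\zeta)$. By the product rule and \eqref{linear},
\begin{align*}
\Div(a\nabla\bu)&=a\,(\Delta\bu+q\,\omega\zeta),\\
\dv(a^2F)&=a^2\big(|\Delta\bu|^2-|H|^2
+2q\,\Delta\bu\cdot\omega\zeta-2q|\zeta|^2\big).
\end{align*}
Subtract the second line from the squared norm of the first.
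\end{proof}

The key step is the diagonalization of $R_{q,\omega}$. It involves the
polynomial
\[
\lambda_q(r)=1+\tfrac q2(1+r)(2+qr).
\]

\begin{lemma}\label{diagonal}
Let $r_1,\dots,r_n$ be the eigenvalues of $\omega^T\omega$. Then $\mathbb S$
is an orthogonal sum of non-zero subspaces $\mathbb S_0,\dots,\mathbb S_n$
such that
\begin{equation}\label{diag}
R_{q,\omega}(H)=|H_0|^2+\sum_{k=1}^n\lambda_q(r_k)\,|H_k|^2
\qquad\text{for $H\in\mathbb S$,}
\end{equation}
where $H_k$ is the orthogonal projection of $H$ onto $\mathbb S_k$.
\end{lemma}

\begin{proof}
Take an orthonormal basis $e_1,\dots,e_n$ of $\R^n$ with
$\omega^T\omega\,e_k=r_ke_k$, and define $E_k\in\mathbb S$ by
\[
E_k^\alpha=\tfrac12(\omega^\alpha\otimes e_k+e_k\otimes\omega^\alpha),
\qquad \alpha=1,\dots,N.
\]
The matrices $H^\alpha$ being symmetric, $H\cdot E_k=\zeta\cdot e_k$. Moreover,
\[
E_k\cdot E_l=\tfrac12\big(|\omega|^2\,e_k\cdot e_l+\omega e_k\cdot\omega e_l\big)
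=\tfrac12(1+r_k)\,\delta_{kl}.
\]
Since $r_k\ge0$, the $E_k$ span mutually orthogonal lines
$\mathbb S_1,\dots,\mathbb S_n$. The orthogonal complement $\mathbb S_0$ of
their sum is non-zero, because $\dim\mathbb S=Nn(n+1)/2>n$. Now
$(\zeta\cdot e_k)^2=|E_k|^2|H_k|^2=\frac12(1+r_k)|H_k|^2$, and so
\[
2q|\zeta|^2+q^2|\omega\zeta|^2
=\sum_{k=1}^n(2q+q^2r_k)(\zeta\cdot e_k)^2
=\sum_{k=1}^n\big(\lambda_q(r_k)-1\big)|H_k|^2 .
\]
Adding $|H|^2=\sum_{k=0}^n|H_k|^2$ gives \eqref{diag}.
\end{proof}

The constant \eqref{kappa} can now be read off.

\begin{lemma}\label{minimum}
If $q\ge-1$, then
$\min\{R_{q,\omega}(H):|\omega|=|H|=1\}=\kappa_N(q+2)$.
\end{lemma}

\begin{proof}
The eigenvalues of $\omega^T\omega$ are non-negative and add up to
$|\omega|^2=1$. If $N=1$, this matrix has rank one, so its spectrum is
$\{0,1\}$. If $N\ge2$, every $r\in[0,1]$ occurs as an eigenvalue: let the only
possibly non-zero entries of $\omega$ be $\omega^1_1=\sqrt r$ and
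$\omega^2_2=\sqrt{1-r}$. By Lemma \ref{diagonal}, the minimum in question is
therefore the least value of $\min\{1,\lambda_q(r)\}$, for $r\in\{0,1\}$ if
$N=1$, and for $r\in[0,1]$ if $N\ge2$.

If $q\ge0$, then $\lambda_q\ge1$ on $[0,1]$, and this value is $1$. If
$-1\le q<0$, then
\[
\lambda_q(1)=(1+q)^2\le1+q=\lambda_q(0)<1,
\]
which settles the case $N=1$. For $N\ge2$, complete the square:
\[
\lambda_q(r)=1-\tfrac18(2-q)^2+\tfrac12q^2(r-r_*)^2,
\qquad r_*=-\tfrac12-\tfrac1q>0 .
\]
If $-\frac23\le q<0$, then $r_*\ge1$ and the least value on $[0,1]$ is
$\lambda_q(1)=(1+q)^2$. If $-1\le q<-\frac23$, then $r_*<1$ and it is
$\lambda_q(r_*)=1-\frac18(2-q)^2$. In each case we obtain \eqref{kappa} with
$p=q+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) In the notation of Lemma \ref{identity} we have $q\ge i_a\ge-1$. Lemma
\ref{minimum} and the monotonicity of $\kappa_N$ yield
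\[
R_{q,\omega}(H)\ge\kappa_N(q+2)|H|^2\ge\kappa_N(i_a+2)|H|^2 .
\]
Hence \eqref{ineq} follows from \eqref{id}.

(ii) Suppose that $\nabla\bu(x_0)=0$. The fields $\nabla\bu$ and $F$ are of
class $C^1$ and vanish at $x_0$, and $a(|\nabla\bu|)$ is continuous. So
$a(|\nabla\bu|)\nabla\bu$ and $a(|\nabla\bu|)^2F$ are differentiable at $x_0$,
with derivatives $a(0)\nabla^2\bu(x_0)$ and $a(0)^2\nabla F(x_0)$. By
\eqref{linear}, the left-hand side of \eqref{id} equals
$a(0)^2|\nabla^2\bu|^2$ at $x_0$. Since $\kappa_N\le1$, inequality
\eqref{ineq} holds there.

(iii) Fix $x_0\in\Omega$ and $t>0$, and let $(\omega,H)$ attain the minimum in
Lemma \ref{minimum} for $q=Q_a(t)$. Let $\bu$ be a quadratic polynomial with
$\nabla\bu(x_0)=t\omega$ and $\nabla^2\bu=H$. By \eqref{id} at $x_0$, no
constant larger than $\kappa_N(Q_a(t)+2)$ is admissible in \eqref{ineq}. As
$\kappa_N$ is continuous and non-decreasing, the infimum of these numbers over
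$t>0$ is $\kappa_N(i_a+2)$.
\end{proof}

\begin{remark}
In part (ii), the two divergences in \eqref{ineq} may equally be understood in
the sense of distributions, because both fields are of class $C^1$ in
$\Omega$. Indeed, where $t=|\nabla\bu|>0$, their derivatives differ from
$a(t)\nabla^2\bu$ and $a(t)^2\nabla F$ by $ta'(t)$ times locally bounded
quantities, and $ta'(t)=b'(t)-a(t)\to b'(0)-a(0)=0$ as $t\to0^+$.
\end{remark}

\begin{remark}
The lower bound responsible for the threshold $2(2-\sqrt2)$ can also be checked
without diagonalizing. Define $S\in\mathbb S$ by
$S^\alpha=\frac12(\omega^\alpha\otimes\zeta+\zeta\otimes\omega^\alpha)$. Then
$H\cdot S=|\zeta|^2$ and $2|S|^2=|\zeta|^2+|\omega\zeta|^2$. Expanding the
square shows that, with $p=q+2$,
\[
R_{q,\omega}(H)=\Big(1-\tfrac18(4-p)^2\Big)|H|^2
+\tfrac18\big|(4-p)H+4(p-2)S\big|^2 .
\]
\end{remark}

\end{document}
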